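\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LD}{\mathcal{L}}
\newcommand{\ham}{\Omega^{n-1}_{\mathrm{Ham}}(M)}
\newcommand{\Lie}{L_{\infty}}
\newcommand{\Ter}{L_{\infty}^{(3)}}
\newcommand{\dg}[1]{\lvert #1\rvert}
\newcommand{\ash}{\text{\textexclamdown}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Leib}{Leib}
\DeclareMathOperator{\Sh}{Sh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Three brackets suffice in multisymplectic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rogers associated to every $n$-plectic manifold a Lie $n$-algebra of
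differential forms, with brackets of all arities up to $n+1$. We show
that, for every $n$, it is isomorphic to a Lie $n$-algebra on the same
complex whose brackets of arity four and higher vanish. The new
brackets and the isomorphism are given by explicit formulas and involve
no choices. The bound is sharp: for each $n\geq 2$, no natural
construction removes the ternary bracket. We also show that arity two
can be reached by giving up skew-symmetry. Namely, we construct for all
$n$ the isomorphism, conjectured by Rogers and previously known for
$n\leq 3$, between the Lie $n$-algebra and the differential graded
Leibniz algebra of an $n$-plectic manifold.
\end{abstract}

\maketitle

\section{Introduction}

An $n$-plectic structure on a manifold $M$ is a closed nondegenerate
$(n+1)$-form $\omega$. Symplectic forms are the case $n=1$. Other
examples are volume forms, the Cartan 3-form of a compact simple Lie
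group, and the canonical forms on the multi-phase spaces of classical
field theory. The observables on such a manifold are the Hamiltonian
$(n-1)$-forms. They carry a bracket which generalizes the Poisson
bracket, but which satisfies the Jacobi identity only modulo exact
forms.

Extending work of Baez, Hoffnung, and Rogers on the case $n=2$
\cite{BHR}, Rogers \cite{Rogers} completed this bracket to a Lie
$n$-algebra $\Lie(M,\omega)$. Its $k$-th bracket contracts $\omega$
with $k$ Hamiltonian vector fields, so in general it has $n+1$ nonzero
brackets. This algebra is now the basis for the theory of moment maps
\cite{CFRZ,FLZ,RW}, prequantization \cite{FRS}, and reduction
\cite{BMR} in multisymplectic geometry.

The number of brackets is not an isomorphism invariant, and one may ask
how many are really needed. Other descriptions of $\Lie(M,\omega)$ give
partial answers.
\begin{itemize}
\item Zambon \cite{Zambon}, using the derived brackets of Fiorenza and
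Manetti \cite{FM} and Getzler \cite{Getzler}, constructed a Lie
$n$-algebra from the higher Courant algebroid of $\omega$. Miti and
Zambon \cite{MZ} gave an explicit embedding of $\Lie(M,\omega)$ into
it. Here the $k$-th bracket involves the Bernoulli number $B_{k-1}$.
Hence the brackets of even arity $k\geq4$ vanish, but the largest arity
still grows with $n$.
\item Fiorenza, Rogers, and Schreiber \cite{FRS} found a differential
graded (dg) Lie algebra which is quasi-isomorphic to $\Lie(M,\omega)$
when $\omega$ is integral. It lives on a different complex and depends
on an open cover and a \v{C}ech--Deligne cocycle.
\item Rogers \cite{Rogers} put a dg Leibniz structure $\Leib(M,\omega)$
on the same complex, and conjectured that it is equivalent to
$\Lie(M,\omega)$ in a suitable category. This was proved for $n=2$ in
\cite{BHR,Thesis} and for $n=3$ by Dehling \cite{Dehling}. Borsten,
Kim, and Saemann \cite{BKS} treat arbitrary $n$ in a different
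framework, that of $E_2L_\infty$-algebras, which does not contain
Dehling's weak Lie 3-algebras.
\end{itemize}

In this paper we show that the answer is three, for every $n\geq2$. We
take as binary bracket the skew-symmetrization of the Leibniz bracket,
write down a Jacobiator for it, and prove that no further brackets are
required (Theorem \ref{main_thm}). The result is isomorphic to
$\Lie(M,\omega)$. Our isomorphism is built from iterated contractions,
like the morphism of Miti and Zambon. The new ingredient is to let its
coefficients depend on the degree of the form being contracted. They
are the Taylor coefficients of a sequence of confluent hypergeometric
functions, and the three-term recurrences for these functions cut off
the brackets at arity three.

We then prove that no natural construction removes the ternary bracket
(Theorem \ref{sharp_thm}), and that this statement becomes false if
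naturality is dropped (Proposition \ref{wild_prop}). Finally, we prove
Rogers' conjecture for all $n$ in the category of Loday-$\infty$
algebras (Theorem \ref{leib_thm}), and deduce it for any operadic
definition of weak Lie $n$-algebra of the kind proposed by Dehling
(Corollary \ref{weak_cor}).

\section{Notation and preliminaries}

\subsection{Graded linear algebra}
Vector spaces are real and homologically graded. Manifolds are second
countable and have positive dimension. We write $\epsilon(\sigma)$ for
the Koszul sign of a permutation $\sigma$ of homogeneous elements,
$(-1)^\sigma$ for its ordinary sign, and $\Sh(p,q)$ for the set of
$(p,q)$-unshuffles. A multilinear map is \textbf{symmetric} if
permuting its arguments multiplies it by $\epsilon(\sigma)$, and
\textbf{skew-symmetric} if the factor is $(-1)^\sigma\epsilon(\sigma)$.

Let $A$ be a graded commutative algebra with unit. We write $aw$ for
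$a\otimes w\in A\otimes W$, and extend a multilinear map $P$ on $W$ to
$A\otimes W$ by the Koszul rule:
\begin{equation}\label{koszul}
P(a_1w_1,\dots,a_kw_k)=
(-1)^{\dg{P}\sum_q\dg{a_q}+\sum_{p<q}\dg{w_p}\dg{a_q}}\,
a_1\cdots a_k\,P(w_1,\dots,w_k).
\end{equation}

\subsection{Cartan calculus}
On $\Omega^\bullet(M)$ we have the odd operators $d$ and $\iota_v$ and
the even operators $\LD_v$. They satisfy
\begin{equation}\label{cartan}
d\iota_v+\iota_vd=\LD_v,\qquad
\LD_u\iota_v-\iota_v\LD_u=\iota_{[u,v]},\qquad
\iota_u\iota_v=-\iota_v\iota_u .
\end{equation}
As in \cite{Rogers}, we set
$\iota(v_1\wedge\dots\wedge v_k)=\iota_{v_k}\cdots\iota_{v_1}$. The
following identity is standard; see for example \cite{FRS}.

\begin{lemma}\label{cartan_lemma}
For vector fields $v_1,\dots,v_p$, write $\iota_q=\iota_{v_q}$. Then
\begin{multline*}
d\iota_1\cdots\iota_p-(-1)^p\iota_1\cdots\iota_pd=
\sum_{q}(-1)^{q-1}\iota_1\cdots\widehat{\iota_q}\cdots\iota_p\LD_{v_q}\\
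+\sum_{q<r}(-1)^{q-1}\iota_1\cdots\widehat{\iota_q}\cdots
\iota_{[v_q,v_r]}\cdots\iota_p,
\end{multline*}
where $\iota_{[v_q,v_r]}$ stands in the place of $\iota_r$.
\end{lemma}
\begin{proof}
Move $d$ to the right using the first relation in \eqref{cartan}. Then
move each resulting Lie derivative to the right using the second.
\end{proof}

\section{Multisymplectic geometry}

\begin{definition}
An {\bf $n$-plectic manifold} is a manifold $M$ with a closed
$(n+1)$-form $\omega$ such that $v\mapsto\iota_v\omega$ is injective on
each tangent space. An $(n-1)$-form $\alpha$ is {\bf Hamiltonian} if
$d\alpha=-\iota_{v_\alpha}\omega$ for some vector field $v_\alpha$,
which is then unique.
\end{definition}

The Hamiltonian forms make up a vector space $\ham$. All of our
algebraic structures live on the graded vector space
\[
L_i=\begin{cases}\ham & i=0,\\ \Omega^{n-1-i}(M) & 0<i\leq n-1.\end{cases}
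\]
We write $\dg{\alpha}=i$ for $\alpha\in L_i$. The differential $l_1$ of
$L$ is $d$ in positive degrees and zero on $L_0$. The symbol $d$ always
denotes the de Rham differential, even on $L_0$. It is convenient to
set
\[
v_\alpha=0\quad\text{if }\dg{\alpha}>0 .
\]
Closed $(n-1)$-forms have zero Hamiltonian vector field, so
$v_{l_1\alpha}=0$ for all $\alpha\in L$.

For $\alpha,\beta\in L_0$, put
$\{\alpha,\beta\}=\iota_{v_\beta}\iota_{v_\alpha}\omega$. By
\cite[Sections 3 and 6]{Rogers}, this form is Hamiltonian, and
\begin{equation}\label{ham_facts}
\LD_{v_\alpha}\beta=\{\alpha,\beta\}+d\iota_{v_\alpha}\beta,\qquad
v_{\LD_{v_\alpha}\beta}=v_{\{\alpha,\beta\}}=[v_\alpha,v_\beta].
\end{equation}

\section{$L_\infty$-algebras}

We use the conventions of \cite{LM,Rogers}.

\begin{definition}
An {\bf $L_\infty$-algebra} is a graded vector space $L$ with
skew-symmetric maps $l_k\colon L^{\otimes k}\to L$ of degree $k-2$, for
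$k\geq1$, such that for all $m\geq1$
\[
\sum_{i+j=m+1}\ \sum_{\sigma\in\Sh(i,m-i)}
(-1)^\sigma\epsilon(\sigma)(-1)^{i(j-1)}
l_j\bigl(l_i(\alpha_{\sigma(1)},\dots,\alpha_{\sigma(i)}),
\alpha_{\sigma(i+1)},\dots,\alpha_{\sigma(m)}\bigr)=0.
\]
It is a {\bf Lie $n$-algebra} if $L$ is concentrated in degrees
$0,\dots,n-1$.
\end{definition}

Signs are simpler after a shift. Let $W$ be the space $L$ with $L_i$
placed in degree $i+1$, and define maps $Q_k\colon W^{\otimes k}\to W$
of degree $-1$ by
\begin{equation}\label{decalage}
Q_k(\alpha_1,\dots,\alpha_k)=
(-1)^{k-1+\sum_q(k-q)\dg{\alpha_q}}\,l_k(\alpha_1,\dots,\alpha_k),
\end{equation}
where $\dg{\alpha_q}$ is still the degree in $L$. Then $l_k$ is
skew-symmetric if and only if $Q_k$ is symmetric. From now on, Koszul
signs are computed in $W$, where the elements of $L_0$ are odd.

Given $w_1,\dots,w_m\in W$ and $I\subset\{1,\dots,m\}$, let $w_I$ be
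the list of the $w_i$ with $i\in I$, in increasing order of index. For
$I\neq\emptyset$, let $I^-$ and $I^+$ consist of the indices outside
$I$ which are smaller and larger than $\max I$, respectively. For
families of multilinear maps $P$, $Q$, and $F$, with $Q$ odd and $F$
even, put
\begin{align*}
(P\circ Q)(w_1,\dots,w_m)&=\sum_{I\neq\emptyset}
\pm P\bigl(w_{I^-},Q(w_I),w_{I^+}\bigr),\\
(Q\bullet F)(w_1,\dots,w_m)&=\sum_{I_1,\dots,I_r}
\pm Q\bigl(F(w_{I_1}),\dots,F(w_{I_r})\bigr).
\end{align*}
The second sum runs over the partitions of $\{1,\dots,m\}$ into
nonempty blocks, ordered so that $\max I_1<\dots<\max I_r$. The signs
are the Koszul signs of the permutations. In the first sum they also
include the sign for moving $Q$ past $w_{I^-}$.

\begin{definition}[\cite{AP,KPQ}]
A {\bf Loday-$\infty$ structure} on $L$ is a family of maps
$Q_k\colon W^{\otimes k}\to W$ of degree $-1$ with $Q\circ Q=0$. A
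{\bf morphism} from $Q'$ to $Q$ is a family of multilinear maps $F_k$
of degree $0$ such that
\begin{equation}\label{morphism}
F\circ Q'=Q\bullet F.
\end{equation}
\end{definition}

Under \eqref{decalage}, $L_\infty$-algebras are exactly the
Loday-$\infty$ algebras with all $Q_k$ symmetric, and
$L_\infty$-morphisms are the morphisms between them with all $F_k$
symmetric. Likewise, dg Leibniz algebras are the Loday-$\infty$
algebras with $Q_k=0$ for $k\geq3$. In both categories, a morphism is
an isomorphism if and only if $F_1$ is bijective.

Symmetric families are conveniently handled through generating
functions. Suppose $L$ is concentrated in degrees $0,\dots,n-1$. For a
graded commutative algebra $A$ and an element $x\in A\otimes W$ of
degree $0$, put
\[
Q(x)=\sum_{k\geq1}\frac{1}{k!}Q_k(x,\dots,x),\qquad
F(x)=\sum_{k\geq1}\frac{1}{k!}F_k(x,\dots,x).
\]
The sums are finite for degree reasons. Let $A[\varepsilon]$ be
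obtained from $A$ by adjoining a generator $\varepsilon$ of degree $1$,
so that $\varepsilon^2=0$.

\begin{lemma}\label{gen_lemma}
Let $Q$ be an $L_\infty$-structure on $L$. Let $Q'$ and $F$ be families
of symmetric maps on $W$ of degrees $-1$ and $0$, with $F_1=\id$.
Suppose that
\begin{equation}\label{gen_morphism}
F\bigl(x+\varepsilon Q'(x)\bigr)=F(x)+\varepsilon\,Q\bigl(F(x)\bigr)
\end{equation}
for all $A$ and all $x\in A\otimes W$ of degree $0$. Then $Q'$ is an
$L_\infty$-structure and $F$ is an isomorphism from $Q'$ to $Q$.
\end{lemma}
\begin{proof}
The coefficient of $\varepsilon$ on the left is
$\sum_m\frac1{m!}(F\circ Q')(x,\dots,x)$, and on the right it is
$\sum_m\frac1{m!}(Q\bullet F)(x,\dots,x)$. Given homogeneous
$w_1,\dots,w_m\in W$, let $A$ be free on generators $a_1,\dots,a_m$ of
the opposite degrees, and take $x=\sum a_rw_r$. The coefficient of
$a_1\cdots a_m$ then gives \eqref{morphism}.

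Extend $Q$ and $Q'$ to coderivations $\hat Q$ and $\hat Q'$ of the
reduced symmetric coalgebra on $W$, and $F$ to a coalgebra map
$\hat F$. Equation \eqref{morphism} says that
$\hat F\hat Q'=\hat Q\hat F$. Since $F_1=\id$, the map $\hat F$ is
invertible. Hence $(\hat Q')^2=\hat F^{-1}\hat Q^2\hat F=0$.
\end{proof}

\section{A Lie $n$-algebra with three brackets}

Our starting point is the following theorem.

\begin{theorem}[{\cite[Theorem 5.2]{Rogers}}]\label{rogers_thm}
Let $(M,\omega)$ be an $n$-plectic manifold. The differential $l_1$ and
the maps
\[
l_k(\alpha_1,\dots,\alpha_k)=-(-1)^{k(k+1)/2}\,
\iota(v_{\alpha_1}\wedge\dots\wedge v_{\alpha_k})\,\omega,\qquad k\geq2,
\]
make $L$ into a Lie $n$-algebra $\Lie(M,\omega)$.
\end{theorem}

The letter $Q$ will now denote the shifted form of this structure. By
\eqref{decalage}, we have $Q_1=l_1$ and
\begin{equation}\label{rogers_shifted}
Q_k(\alpha_1,\dots,\alpha_k)=
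\iota_{v_{\alpha_1}}\cdots\iota_{v_{\alpha_k}}\omega,\qquad k\geq2 .
\end{equation}

To see what a shorter structure might look like, consider the bracket
\[
[\alpha,\beta]=\tfrac12(\LD_{v_\alpha}\beta-\LD_{v_\beta}\alpha).
\]
By \eqref{ham_facts}, it agrees with $\{\alpha,\beta\}$ on $L_0$ modulo
exact forms. If $\alpha,\beta\in L_0$ and $\dg{\gamma}>0$, then
\[
[[\alpha,\beta],\gamma]+[[\beta,\gamma],\alpha]+[[\gamma,\alpha],\beta]
=\tfrac14\LD_{[v_\alpha,v_\beta]}\gamma .
\]
Cartan's formula suggests the Jacobiator
$-\frac14\iota_{[v_\alpha,v_\beta]}\gamma$. But a chain homotopy is not
unique. For any sequence of constants $u_i$, we may add to it
\[
u_{i-1}\,\iota(v_\alpha\wedge v_\beta)\,d\gamma
-u_i\,d\iota(v_\alpha\wedge v_\beta)\gamma,\qquad i=\dg{\gamma}.
\]
It turns out that with $u_i=1/(8i+20)$, all of the higher identities
hold without any further brackets. Accordingly, for $\alpha,\beta\in L$
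and $\gamma\in L_i$ we define
\begin{equation}\label{J_def}
J(\alpha,\beta)\gamma=-\frac14\left(\iota_{[v_\alpha,v_\beta]}\gamma
+\frac{d\,\iota(v_\alpha\wedge v_\beta)\gamma}{2i+5}
-\frac{\iota(v_\alpha\wedge v_\beta)\,d\gamma}{2i+3}\right)\in L_{i+1}.
\end{equation}
This vanishes unless $\alpha$ and $\beta$ both have degree $0$. We also
set
\[
b_{m,p}=\frac{(2m+1)!\,(m+p)!}{m!\,(2m+p+1)!},\qquad m,p\geq0 .
\]

\begin{theorem}\label{main_thm}
Let $(M,\omega)$ be an $n$-plectic manifold, with $n\geq1$ arbitrary.
There is a Lie $n$-algebra $\Ter(M,\omega)=(L,\{l'_k\})$ with
$l'_1=l_1$ and
\begin{align*}
l'_2(\alpha,\beta)&=\tfrac12\bigl(\LD_{v_\alpha}\beta-\LD_{v_\beta}\alpha\bigr),\\
l'_3(\alpha,\beta,\gamma)&=J(\alpha,\beta)\gamma+J(\beta,\gamma)\alpha
+J(\gamma,\alpha)\beta,\\
l'_k&=0\qquad\text{for all }k\geq4 .
\end{align*}
Moreover, the maps on $W$ given for $p\geq0$ by
\[
F_{p+1}(\alpha_0,\dots,\alpha_p)=(-1)^p\sum_{j=0}^p
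(-1)^{(p-j)(\dg{\alpha_j}+1)}\,b_{\dg{\alpha_j}+1,\,p}\;
\iota_{v_{\alpha_0}}\cdots\widehat{\iota_{v_{\alpha_j}}}\cdots
\iota_{v_{\alpha_p}}\alpha_j
\]
form an $L_\infty$-isomorphism $\Ter(M,\omega)\to\Lie(M,\omega)$ with
$F_1=\id$.
\end{theorem}

The maps $l'_2$ and $l'_3$ are skew-symmetric, because $l'_k$ vanishes
as soon as two arguments have positive degree. We write $Q'$ for their
shifted form. The proof of the theorem rests on two lemmas. The first
concerns the functions
\begin{equation}\label{f_def}
f_m(t)=\frac{(2m+1)!}{(m!)^2}\int_0^1e^{st}s^m(1-s)^m\,ds
=\sum_{p\geq0}b_{m,p}\frac{t^p}{p!},\qquad m\geq0 .
\end{equation}
These are the confluent hypergeometric functions
${}_1F_1(m+1;2m+2;t)$, which occur in the remainders of the diagonal
Pad\'e approximants to $e^t$. The relations below are classical.

\begin{lemma}\label{f_lemma}
We have $tf_0(t)=e^t-1$, and for $m\geq1$,
\begin{align}
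f_m&=f_{m-1}-\frac{t^2f_{m+1}}{4(2m+1)(2m+3)},\label{rec1}\\
f_m'&=\frac12f_m+\frac{tf_{m+1}}{4(2m+3)},\label{rec2}\\
f_m''-f_m'&=-\frac{(m+1)f_{m+1}}{2(2m+3)}.\label{rec3}
\end{align}
\end{lemma}
\begin{proof}
The first claim is immediate. Put $q=s(1-s)$ and
$I_m=\int_0^1e^{st}q^m\,ds$, so that $f_m=c_mI_m$ with
$c_{m+1}/c_m=2(2m+3)/(m+1)$. We have
\[
\frac{d}{ds}q^{m+1}=(m+1)(1-2s)q^m,\qquad
\frac{d^2}{ds^2}q^{m+1}=(m+1)\bigl(mq^{m-1}-2(2m+1)q^m\bigr).
\]
Integrating by parts twice and once, respectively, gives
\[
t^2I_{m+1}=(m+1)\bigl(mI_{m-1}-2(2m+1)I_m\bigr),\qquad
tI_{m+1}=(m+1)(2I_m'-I_m).
\]
Also $I_m''-I_m'=-I_{m+1}$. Multiplying these three equations by $c_m$
gives \eqref{rec1}, \eqref{rec2}, and \eqref{rec3}.
\end{proof}

The second lemma computes the generating functions of $Q$, $Q'$, and
$F$. We regard $A\otimes W$ as a subspace of
$A\otimes\Omega^\bullet(M)$, on which $d$, $\iota_v$, and $\LD_v$ act
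by the Koszul rule. For $y\in A\otimes W$, let $y_m$ be its component
in $A\otimes L_{m-1}$, with $y_m=0$ unless $1\leq m\leq n$. If
$y=\sum_rc_r\beta_r$, we define the operator
\[
T_y=-\sum_rc_r\,\iota_{v_{\beta_r}} .
\]
It is linear in $y$ and depends only on $y_1$.

Now fix $x\in A\otimes W$ of degree $0$. Write $x_1=\sum_ra_r\alpha_r$,
where the $a_r$ have degree $-1$, and let $v_r=v_{\alpha_r}$. Put
\[
T=T_x=-\sum_ra_r\iota_{v_r},\qquad
\Lambda=\sum_ra_r\LD_{v_r},\qquad
K=-\frac12\sum_{r,s}a_ra_s\,\iota_{[v_r,v_s]} .
\]
The operator $T$ is even, while $\Lambda$ and $K$ are odd. Since $T$
lowers the form degree, we may substitute it into any power series.
Conjugation by exponentials such as $e^T$ is a familiar device in
equivariant de Rham theory \cite{Kalkman}, and the forms $T^k\omega$
underlie the description of homotopy moment maps in \cite{FLZ,RW}.

\begin{lemma}\label{op_lemma}
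With this notation, the following statements hold.
\begin{enumerate}
\item $KT=TK$, and for every power series $f$,
\[
d\,f(T)=f(T)\,d+f'(T)\Lambda+f''(T)K .
\]
\item $dx_1=-T\omega$, and $Q(x)=dx+(e^T-1)\omega$.
\item For $1\leq m\leq n$,
\[
Q'(x)_m=dx_{m+1}+\tfrac12\Lambda x_m+B_{m-1}x_{m-1},
\]
where
\[
B_m=\frac{1}{4(2m+3)}\left(T\Lambda-2(m+1)K-\frac{T^2d}{2m+1}\right).
\]
\item $F(x)=\sum_{m=1}^nf_m(T)\,x_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The $a_r$ anticommute with one another, with $d$, and with
contractions. Hence \eqref{cartan} gives
\[
dT-Td=\Lambda,\qquad \Lambda T-T\Lambda=2K,\qquad KT=TK .
\]
Therefore $\Lambda T^j=T^j\Lambda+2jT^{j-1}K$, and
\[
dT^k-T^kd=\sum_{j=0}^{k-1}T^{k-1-j}\Lambda T^j
=kT^{k-1}\Lambda+k(k-1)T^{k-2}K .
\]

(2) We have
$dx_1=-\sum a_r\,d\alpha_r=\sum a_r\iota_{v_r}\omega=-T\omega$. Next,
note that
\begin{equation}\label{T_power}
T^k=(-1)^{k+k(k-1)/2}\sum_{r_1,\dots,r_k}a_{r_1}\cdots a_{r_k}\,
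\iota_{v_{r_1}}\cdots\iota_{v_{r_k}} .
\end{equation}
By \eqref{koszul} and \eqref{rogers_shifted}, this shows that
$Q_k(x,\dots,x)=T^k\omega$ for $k\geq2$. Finally,
$Q_1(x)=dx-dx_1=dx+T\omega$.

(3) The unary bracket contributes $dx_{m+1}$. The map $Q'_2$ is
obtained from $(\alpha,\beta)\mapsto-\frac12\LD_{v_\alpha}\beta$ by
summing, with Koszul signs, over the two choices of last argument. Both
summands take the same value on $(x,x)$. By \eqref{koszul} this value
is $\frac12\Lambda x$, so $\frac12Q'_2(x,x)=\frac12\Lambda x$.

In the same way, $Q'_3$ is obtained from
$(\alpha,\beta,\gamma)\mapsto J(\alpha,\beta)\gamma$ by summing over
the three choices of last argument. By \eqref{koszul}, this trilinear
map sends $(a_r\alpha_r,a_s\alpha_s,c\gamma)$ to
\[
-(-1)^{\dg{c}}a_ra_sc\,J(\alpha_r,\alpha_s)\gamma
=-a_ra_s\,J(\alpha_r,\alpha_s)(c\gamma).
\]
Hence
$\frac16Q'_3(x,x,x)=-\frac12\sum_{r,s}a_ra_sJ(\alpha_r,\alpha_s)\,x$.
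Now $\sum a_ra_s\,\iota(v_r\wedge v_s)=T^2$ by \eqref{T_power}. So, by
\eqref{J_def} with $i=m-1$, the operator applied to $x_m$ is
\[
-\frac14K+\frac{dT^2}{8(2m+3)}-\frac{T^2d}{8(2m+1)} .
\]
Substituting $dT^2=T^2d+2T\Lambda+2K$ turns this into $B_m$.

(4) The map $F_{p+1}$ is obtained from
\[
(\beta_1,\dots,\beta_p,\gamma)\mapsto(-1)^p\,b_{\dg{\gamma}+1,\,p}\,
\iota_{v_{\beta_1}}\cdots\iota_{v_{\beta_p}}\gamma
\]
by summing over the $p+1$ choices of last argument. This map is
symmetric in the $\beta_q$, so $F_{p+1}$ is symmetric. By
\eqref{koszul} and \eqref{T_power}, each summand sends $(x,\dots,x)$ to
$\sum_mb_{m,p}T^px_m$. Multiply by $(p+1)/(p+1)!$, sum over $p$, and
use \eqref{f_def}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
Since $b_{m,0}=1$, we have $F_1=\id$. By Theorem \ref{rogers_thm} and
Lemma \ref{gen_lemma}, it is enough to verify \eqref{gen_morphism}. Put
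$y=Q'(x)$. Lemma \ref{op_lemma}(3) gives
\[
y_1=dx_2+\frac12\sum_{r,s}a_ra_s\LD_{v_r}\alpha_s .
\]
It follows from \eqref{ham_facts} that $T_y=K$, and so
$T_{x+\varepsilon y}=T+\varepsilon K$. The operator $\varepsilon K$
commutes with $T$ and has square zero. Applying Lemma \ref{op_lemma}(4)
over $A[\varepsilon]$, we obtain
\begin{equation}\label{left_side}
F(x+\varepsilon y)=F(x)+\varepsilon\sum_{m=1}^n
\bigl(f_m(T)\,y_m+f_m'(T)Kx_m\bigr).
\end{equation}

On the other hand, $F(x)_1=x_1$, so $T_{F(x)}=T$. Also
$(e^T-1)\omega=f_0(T)T\omega=-f_0(T)\,dx_1$. Parts (1) and (2) of Lemma
\ref{op_lemma} therefore give
\begin{equation}\label{right_side}
Q(F(x))=\sum_{m=1}^n\bigl(f_m(T)\,dx_m+f_m'(T)\Lambda x_m
+f_m''(T)Kx_m\bigr)-f_0(T)\,dx_1 .
\end{equation}
Comparing \eqref{left_side} and \eqref{right_side}, we must show that
$\sum_mf_m(T)y_m$ is equal to
\begin{equation}\label{target}
\sum_{m=1}^n\bigl(f_m(T)\,d+f_m'(T)\Lambda+(f_m''-f_m')(T)K\bigr)x_m
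-f_0(T)\,dx_1 .
\end{equation}
Apply \eqref{rec1}, \eqref{rec2}, and \eqref{rec3} to the three terms
in the sum. The terms containing $f_{m+1}(T)$ combine to
$f_{m+1}(T)B_m$, so \eqref{target} equals
\[
\sum_{m=1}^n\bigl(f_{m-1}(T)\,dx_m+\tfrac12f_m(T)\Lambda x_m
+f_{m+1}(T)B_mx_m\bigr)-f_0(T)\,dx_1 .
\]
The two terms containing $f_0$ cancel. Moreover $B_nx_n=0$, since $x_n$
has form degree $0$ and $B_n$ lowers the form degree. Collecting the
terms which contain $f_m(T)$, we are left with
\[
\sum_{m=1}^nf_m(T)\bigl(dx_{m+1}+\tfrac12\Lambda x_m+B_{m-1}x_{m-1}\bigr).
\]
By Lemma \ref{op_lemma}(3), this is $\sum_mf_m(T)y_m$.
\end{proof}

The formulas for $l'_2$ and $l'_3$ do not depend on $n$, and $\omega$
enters them only through the map $\alpha\mapsto v_\alpha$. For $n=1$ we
recover the Poisson bracket. For Hamiltonian forms
$\alpha,\beta,\gamma$, the ternary bracket can be written as
\[
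-\frac14\,\iota(v_\alpha\wedge v_\beta\wedge v_\gamma)\omega
-\frac14\sum_{\mathrm{cyclic}}\Bigl(\iota_{[v_\alpha,v_\beta]}\gamma
+\frac15\,d\iota(v_\alpha\wedge v_\beta)\gamma\Bigr).
\]

\section{The ternary bracket cannot be removed}

Suppose we assign to each $n$-plectic manifold an $L_\infty$-structure
on $L$, together with an isomorphism to $\Lie(M,\omega)$. We call such
a construction \textbf{natural} if its brackets and its isomorphism
commute with pullback by diffeomorphisms which preserve the $n$-plectic
forms. No continuity or locality is required. The construction in
Theorem \ref{main_thm} is natural.

A single manifold in each dimension shows that a natural construction
needs a ternary bracket. Let $n\geq2$ and
$G=\mathrm{SU}(2)\times(S^1)^{n-2}$. Choose left-invariant vector
fields $X_1,X_2,X_3$ on $\mathrm{SU}(2)$ with $[X_1,X_2]=X_3$ and
cyclically, and let $\theta^1,\theta^2,\theta^3$ be the dual 1-forms.
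Let $\tau$ be an invariant volume form on the torus, with $\tau=1$ if
$n=2$. Then
\[
\omega=\theta^1\wedge\theta^2\wedge\theta^3\wedge\tau
\]
is a volume form on $G$, and hence is $n$-plectic.

\begin{theorem}\label{sharp_thm}
Let $\{\tilde l_k\}$ be an $L_\infty$-structure on the complex $L$ of
$(G,\omega)$ which admits an $L_\infty$-morphism $\Psi$ to
$\Lie(G,\omega)$ with $\Psi_1=\id$. If the restriction of $\tilde l_2$
to $L_0\otimes L_0$ commutes with left translations, then $\tilde l_3$
is not identically zero on $L_0^{\otimes3}$.

Consequently, for every $n\geq2$, three is the least $r$ for which
there is a natural construction whose brackets of arity greater than
$r$ all vanish.
\end{theorem}
\begin{proof}
Suppose that $\tilde l_3$ vanishes on $L_0^{\otimes3}$. Then
$(L_0,\tilde l_2)$ is a Lie algebra. Equation \eqref{morphism} in arity
two says that $\tilde l_2(\alpha,\beta)-\{\alpha,\beta\}$ is exact for
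$\alpha,\beta\in L_0$. By \eqref{ham_facts}, the map
$\alpha\mapsto v_\alpha$ is therefore a Lie algebra homomorphism.

Let $\mathfrak{s}\cong\mathfrak{su}(2)$ be the span of $X_1,X_2,X_3$.
Let $\mathfrak{h}$ be the space of left-invariant $\alpha\in L_0$ with
$v_\alpha\in\mathfrak{s}$. It is finite-dimensional, and by hypothesis
it is a Lie subalgebra of $(L_0,\tilde l_2)$. Since
$d\theta^1=-\theta^2\wedge\theta^3$ and cyclically, we have
$d(\theta^j\wedge\tau)=-\iota_{X_j}\omega$. Hence
$\mathfrak{h}\to\mathfrak{s}$ is surjective, and by Levi's theorem it
has a section which is a homomorphism. So there are
$\sigma_1,\sigma_2,\sigma_3\in L_0$ with
\[
v_{\sigma_j}=X_j,\qquad
\tilde l_2(\sigma_1,\sigma_2)=\sigma_3\quad\text{and cyclically}.
\]

Now evaluate \eqref{morphism} on $(\sigma_1,\sigma_2,\sigma_3)$. On the
left, the terms containing $\tilde l_1$ or $\tilde l_3$ vanish. Each
remaining term has the form $\pm\Psi_2(\sigma_j,\sigma_j)$, which is
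zero because $\Psi_2$ is symmetric and $\sigma_j$ is odd in $W$. On the
right, the terms containing $Q_2$ vanish, because $\Psi_2$ takes values
in positive degrees of $L$. What is left is
\[
0=d\Psi_3(\sigma_1,\sigma_2,\sigma_3)
+\iota_{X_1}\iota_{X_2}\iota_{X_3}\omega
=d\Psi_3(\sigma_1,\sigma_2,\sigma_3)-\tau .
\]
If $n>2$, this is impossible, since $\tau$ has nonzero integral over
the torus. If $n=2$, then $\Psi_3=0$ for degree reasons, and the
equation reads $0=-1$. This proves the first statement.

Given a natural construction, transport its brackets along the linear
part of its isomorphism. This does not change which brackets vanish.
The result satisfies the hypotheses of the first statement, because
left translations preserve $\omega$. Hence $r\geq3$, and Theorem
\ref{main_thm} attains $r=3$.
\end{proof}

The last step of the argument is an instance of the obstruction to
homotopy moment maps studied in \cite{CFRZ,FLZ,RW}. For $n=2$, the
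proof reflects the familiar fact that the string Lie 2-algebra has no
finite-dimensional strict model.

Some hypothesis like naturality is unavoidable, because $L$ is
infinite-dimensional. The next proposition is a consequence of standard
facts and the axiom of choice.

\begin{prop}\label{wild_prop}
For every $n$-plectic manifold there is a dg Lie algebra structure on
the complex $L$ which is $L_\infty$-isomorphic to $\Lie(M,\omega)$.
\end{prop}
\begin{proof}
We use two facts. First, an $L_\infty$-algebra admits a
quasi-isomorphism to the dg Lie algebra $E$ obtained as the cobar
construction of its reduced symmetric coalgebra
\cite[Section 11.4]{LV}. Second, every $L_\infty$-algebra is isomorphic
to the direct sum of one with $l_1=0$, which is determined up to
isomorphism by the quasi-isomorphism type, and an acyclic complex with
zero brackets \cite[Section 4.5]{Kontsevich}.

In our case, $E$ is concentrated in nonnegative degrees and has
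dimension at most the continuum $\mathfrak{c}$. Dividing by the acyclic
ideal consisting of $E_{\geq n}$ and the boundaries in degree $n-1$, we
may assume that $E$ is concentrated in degrees $0,\dots,n-1$. The
boundaries of $L$ have dimension $\mathfrak{c}$ in each degree
$0,\dots,n-2$. After adding to $E$ an acyclic complex with zero
bracket, concentrated in degrees $0,\dots,n-1$, the same is true of
$E$. Then $E$ and $\Lie(M,\omega)$ have isomorphic summands of both
kinds, so they are isomorphic. Transport the bracket of $E$ to $L$
along the linear part of an isomorphism.
\end{proof}

\section{Comparison with the dg Leibniz algebra}

Rogers \cite[Section 6]{Rogers} showed that $l_1$ and the bracket
$\llbracket\alpha,\beta\rrbracket=\LD_{v_\alpha}\beta$ make $L$ into a
dg Leibniz algebra $\Leib(M,\omega)$. By \eqref{decalage}, its shifted
structure maps are
\[
Q''_1=l_1,\qquad Q''_2(\alpha,\beta)=-\LD_{v_\alpha}\beta,\qquad
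Q''_k=0\quad(k\geq3).
\]
He conjectured that it is equivalent to $\Lie(M,\omega)$ for all $n$,
and suggested two settings for the equivalence: Loday-$\infty$
algebras, and a theory of weak Lie $n$-algebras yet to be developed
\cite[Section 7.2]{Rogers}. We begin with the first. The morphism below
continues the pattern of those used for $n=2$ and $n=3$ in
\cite{BHR,Thesis,Dehling}.

\begin{theorem}\label{leib_thm}
For every $n$-plectic manifold, the maps
\[
\Phi_{p+1}(\alpha_1,\dots,\alpha_p,\beta)=
(-1)^p\,\iota_{v_{\alpha_1}}\cdots\iota_{v_{\alpha_p}}\beta,\qquad p\geq0,
\]
form an isomorphism of Loday-$\infty$ algebras
$\Leib(M,\omega)\to\Lie(M,\omega)$.
\end{theorem}
\begin{proof}
Since $\Phi_1=\id$, it is enough to check that
$\Phi\circ Q''=Q\bullet\Phi$ on $(\alpha_1,\dots,\alpha_p,\beta)$ for
$p\geq1$. The maps $\Phi_k$ and $Q''_2$ depend on all arguments but the
last only through their vector fields. For $k\geq2$, the map $Q_k$
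depends on all of its arguments in this way.

Suppose first that some $\alpha_q$ has positive degree. A term can then
be nonzero only if $\alpha_q$ is the last argument of an inner map. The
value of that inner map is exact or has positive degree, so its vector
field is zero. It is not the last argument of the outer map, because
$\beta$ comes later. Thus every term on both sides vanishes.

Now suppose that all $\alpha_q$ have degree $0$, so that they are odd
in $W$. Write $v_q=v_{\alpha_q}$ and $\iota_q=\iota_{v_q}$. Three kinds
of subsets $I$ contribute to $\Phi\circ Q''$. In each case we list the
sign of the permutation, the sign for moving $Q''$, and the signs in
the formulas for $\Phi$ and $Q''_2$, omitting those that do not occur.
\begin{itemize}
\item For $I=\{p+1\}$, the sign is $(-1)^p(-1)^p$, and the term is
$\iota_1\cdots\iota_p\,l_1\beta$.
\item For $I=\{q,p+1\}$, the sign is
$(-1)^{p-q}(-1)^{p-1}(-1)^{p-1}(-1)$, and the term is
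\[
(-1)^{p+q-1}\iota_1\cdots\widehat{\iota_q}\cdots\iota_p\LD_{v_q}\beta .
\]
\item For $I=\{q,r\}$ with $q<r\leq p$, the sign is
$(-1)^{r-q-1}(-1)^{r-2}(-1)^{p-1}(-1)$. By \eqref{ham_facts}, the term
is
\[
(-1)^{p+q-1}\iota_1\cdots\widehat{\iota_q}\cdots\iota_{[v_q,v_r]}
\cdots\iota_p\beta .
\]
\end{itemize}
By Lemma \ref{cartan_lemma}, the sum of these terms is
\begin{equation}\label{leib_sum}
(-1)^p\,d\iota_1\cdots\iota_p\beta+\iota_1\cdots\iota_p(l_1\beta-d\beta).
\end{equation}

In $Q\bullet\Phi$, the partition with a single block contributes
$(-1)^pd\iota_1\cdots\iota_p\beta$. Since $\Phi_k$ takes values in
positive degrees for $k\geq2$, the only other partition which
contributes is the one into singletons. By \eqref{rogers_shifted}, it
gives $\iota_1\cdots\iota_p\iota_{v_\beta}\omega$. Finally,
$\iota_{v_\beta}\omega=l_1\beta-d\beta$: both sides vanish if
$\dg{\beta}>0$, and for $\dg{\beta}=0$ this is the definition of
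$v_\beta$. Hence $Q\bullet\Phi$ also equals \eqref{leib_sum}.
\end{proof}

We turn to weak Lie $n$-algebras, which were defined by Roytenberg
\cite{Roytenberg} for $n=2$ and by Dehling \cite{Dehling} for $n=3$.
Dehling's approach is to factor the canonical map between the Koszul
dual cooperads of the Leibniz and Lie operads as
\begin{equation}\label{factor}
\mathrm{Leib}^{\ash}\hookrightarrow\CC\longrightarrow\mathrm{Lie}^{\ash},
\end{equation}
where $\CC$ resolves $\mathrm{Lie}^{\ash}$ and has free symmetric group
actions. He constructs $\CC$ in low degrees. A weak Lie algebra is then
an algebra over the cobar construction $\Omega\CC$. By \eqref{factor},
every $L_\infty$-algebra is a weak Lie algebra, and every weak Lie
algebra has an underlying Loday-$\infty$ algebra. We do not need to
choose $\CC$, because the conjecture holds for every choice.

\begin{corollary}\label{weak_cor}
Let $\CC$ be a dg cooperad over $\R$, with $\CC(0)=0$ and $\CC(1)=\R$,
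which fits into a factorization \eqref{factor}. For every $n$-plectic
manifold, $\Leib(M,\omega)$ is the underlying Loday-$\infty$ algebra of
an $\Omega\CC$-algebra structure on $L$, and $\Phi$ extends to an
$\infty$-isomorphism from this $\Omega\CC$-algebra to $\Lie(M,\omega)$.
\end{corollary}
\begin{proof}
An $\Omega\CC$-algebra structure on $L$ is a codifferential on the
cofree conilpotent $\CC$-coalgebra $\CC(L)$, and an $\infty$-morphism
is a map of dg coalgebras \cite[Chapters 10 and 11]{LV}. Let $D$ be the
codifferential of $\Lie(M,\omega)$. It preserves the subcoalgebra
$\mathrm{Leib}^{\ash}(L)$, and restricts there to the codifferential
$\hat Q$ of the underlying Loday-$\infty$ algebra.

By Maschke's theorem, there is a projection
$\CC\to\mathrm{Leib}^{\ash}$ of graded symmetric sequences. Use it to
extend $\Phi\colon\mathrm{Leib}^{\ash}(L)\to L$ to a linear map
$\CC(L)\to L$. Since $\Phi_1=\id$, the associated coalgebra map
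$\tilde\Phi$ is an automorphism of $\CC(L)$. It restricts to the
automorphism $\hat\Phi$ of $\mathrm{Leib}^{\ash}(L)$ defined by $\Phi$.
Now $D''=\tilde\Phi^{-1}D\tilde\Phi$ is a codifferential, and
$\tilde\Phi$ is an isomorphism from $D''$ to $D$. The restriction of
$D''$ to $\mathrm{Leib}^{\ash}(L)$ is $\hat\Phi^{-1}\hat Q\hat\Phi$. By
Theorem \ref{leib_thm}, this is the codifferential of
$\Leib(M,\omega)$.
\end{proof}

The conjecture does not prescribe the homotopies which control the
failure of skew-symmetry in $\Leib(M,\omega)$ for general $n$. The
corollary supplies them by transport of structure.

\section{Concluding remarks and open questions}

\subsection{Degenerate forms}
If $\omega$ is closed but degenerate, one replaces $L_0$ by the space
of pairs $(v,\alpha)$ with $d\alpha=-\iota_v\omega$, and Theorem
\ref{rogers_thm} remains true \cite{CFRZ,FRS}. Theorems \ref{main_thm}
and \ref{leib_thm} hold in this setting too. One takes the vector field
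component of each binary bracket on $L_0$ to be the Lie bracket, and
that of $l_1$ to be zero. The proofs are unchanged, since they use
nondegeneracy only to define the linear map $\alpha\mapsto v_\alpha$.

\subsection{Strict brackets given by differential operators}
The dg Lie bracket in Proposition \ref{wild_prop} is chosen with no
regard to the geometry of $M$. Theorem \ref{sharp_thm} rules out
natural brackets, but says nothing about brackets which are given by
differential operators and depend on auxiliary choices. We have not
determined for which $(M,\omega)$ a dg Lie bracket of this intermediate
kind exists.

\subsection{Higher derived brackets}
In the formulas of this paper, at most one argument at a time is used
as a differential form, and the others act through their vector fields.
This is why the problem reduces to recurrences for power series in one
variable. The derived brackets of an arbitrary dg Lie algebra
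\cite{FM,Getzler} do not have this property. We do not know whether
they can also be cut off at a fixed arity by a universal change of
coordinates.

\end{document}
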